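\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{mathpazo,mathtools,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cE}{\mathscr E}
\newcommand{\cG}{\mathscr G}
\newcommand{\cK}{\mathscr K}
\newcommand{\cR}{\mathscr R}
\newcommand{\cX}{\mathscr X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
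\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\Ga}{\mathbf G_{\mathrm a}}
\newcommand{\rB}{\mathrm B}
\newcommand{\Dual}[1]{\mathbf D(#1)}
\newcommand{\syn}{\mathrm{syn}}
\newcommand{\RG}{\mathbf R\Gamma}
\newcommand{\RHom}{\mathbf R\mathrm{Hom}}
\newcommand{\To}{\longrightarrow}
\newcommand{\wG}{\widetilde\Gamma}
\DeclareMathOperator{\QC}{QC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Loc}{Loc}

\title[Formal extensions of abelian schemes and duality]
{Formal extensions of abelian schemes and duality\\ for prismatic group stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be an abelian scheme of relative dimension $g$ over a $p$-adic formal
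scheme. We construct Fourier--Mukai equivalences for prismatic crystals and
for prismatic $F$-gauges on $A$. The Fourier partner is the dual of the
prismatization, respectively the syntomification, of $A$. We show that it is
locally a formally smooth formal group scheme of dimension $2g$, that its Lie
algebra is the first prismatic cohomology, and that biduality holds. It
extends the universal vector extension of Mazur and Messing, in completed
form, to every prism.

These results rest on a structure theorem: the Nygaard-filtered
prismatization of $A$ is locally the quotient of an abelian scheme by a flat
affine group scheme which, modulo nilpotents, is an extension of a finite flat
group by a divided power hull. There is no restriction on $p$, on
ramification, or on the base. As an application we obtain the degree-zero
geometric Langlands equivalence for $\mathrm{GL}_1$ with prismatic
coefficients.
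\end{abstract}

\maketitle

\section{Introduction}

Let $\cG$ be a commutative group stack, and let
\[
 \Dual\cG=\mathcal Hom(\cG,\rB\Gm)
\]
be its dual. Arinkin \cite[Appendix~A]{DP} singled out two questions about
this construction. Is the evaluation map
$\cG\to\mathbf D\Dual\cG$ an isomorphism? Does the Poincar\'e bundle identify
the derived categories of $\cG$ and $\Dual\cG$?

For abelian schemes the second question was answered by Mukai
\cite{Muk81,Muk87}. Laumon \cite{Lau} and Rothstein \cite{Rot} treated the de
Rham stack of an abelian variety in characteristic zero, and so obtained the
Fourier transform for $D$-modules. In positive and mixed characteristic the
stabilizers need not be tame. Dhillon and Nasserden \cite{DN} recently proved
Brochard's conjecture \cite{Bro} on biduality for proper flat group stacks
with finite flat inertia, with $2$ invertible. Using Polishchuk's kernel
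algebras \cite{Pol}, they also obtained Fourier--Mukai duality for proper flat
commutative group schemes over a discrete valuation ring.

The coefficients of $p$-adic cohomology live on stacks that are much further
from being tame. To a $p$-adic formal scheme $X$, Drinfeld \cite{Dri} and
Bhatt--Lurie \cite{BL1,BL2,Bha} attach the prismatization $X^\Delta$, its
Nygaard-filtered version $X^\cN$, and the syntomification $X^\syn$. For
quasisyntomic $X$, sheaves on $X^\Delta$ are prismatic crystals and sheaves on
$X^\syn$ are prismatic $F$-gauges. If $A$ is an abelian scheme over $S$, then
$A^\star$ is a commutative group stack over $S^\star$ for
$\star\in\{\Delta,\cN,\syn\}$. It is not algebraic, and its stabilizers are not
of finite type. We answer both questions for these stacks. Write $\QC$ for the
unbounded derived $\infty$-category of quasi-coherent sheaves.

\begin{theorem}\label{thm:main}
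Let $S$ be a $p$-adic formal scheme, let $A$ be an abelian scheme of relative
dimension $g$ over $S$, and let $\star\in\{\Delta,\cN,\syn\}$. Write
$\pi:A^\star\to S^\star$ for the structure map and put
$\cE^\star=\Dual{A^\star}$.
\begin{enumerate}
\item Locally on $S^\star$ for the fpqc topology, $\cE^\star$ is a formally
smooth formal group scheme of relative dimension $2g$. For $\star=\Delta$ this
holds over every affine scheme mapping to $S^\Delta$. The Lie algebra of
$\cE^\star$ is $R^1\pi_*\cO$.
\item The evaluation map $A^\star\to\Dual{\cE^\star}$ is an isomorphism.
\item The Poincar\'e bundle $\cP$ defines an equivalence
\[
 \Phi:\QC(A^\star)\xrightarrow{\ \sim\ }\QC(\cE^\star),\qquad
 \Phi(N)=\mathrm{pr}_{2*}(\mathrm{pr}_1^*N\otimes\cP).
\]
It commutes with base change on $S^\star$ and takes convolution to tensor
product.
\end{enumerate}
\end{theorem}

Thus an $F$-gauge on $A$ is the same as a quasi-coherent complex on
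$\cE^\syn$. Specializing to a prism gives the following.

\begin{corollary}\label{cor:prism}
Let $(P,I)$ be a bounded prism and let $A$ be an abelian scheme over
$\Spf(P/I)$. There is a canonical formally smooth formal group scheme $\cE$
over $\Spf P$, with Lie algebra $H^1_\Delta(A/P)$, such that the derived
category of prismatic crystals on $A/P$ is equivalent to $\QC(\cE)$.
\end{corollary}

At the de Rham point $\cE$ is a completion of the universal vector extension
of $A^\vee$, and $\Phi$ is an integral form of the Laumon--Rothstein
transform. The corollary provides its $q$-deformation and its Breuil--Kisin
counterpart; see \cref{sec:examples}.

The main step is a presentation of $A^\cN$ in terms of an ordinary abelian
scheme. For a vector bundle $\mathcal V$, let $\mathcal V^\sharp$ be the
divided power hull of its zero section.

\begin{theorem}\label{thm:intro-structure}
Locally on $S^\cN$ for the fpqc topology, $A^\cN\simeq[B/\Gamma]$, where $B$ is
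an abelian scheme and $\Gamma$ is a flat affine commutative group scheme.
Modulo a nilpotent ideal there is an exact sequence
\[
 0\To\mathcal V^\sharp\To\Gamma\To\overline\Gamma\To0
\]
with $\mathcal V$ free of rank $g$ and $\overline\Gamma$ finite locally free.
The dual is an extension
\[
 0\To\Gamma^{\mathrm D}\To\cE^\cN\To B^\vee\To0
\]
of an abelian scheme by the ind-finite Cartier dual of $\Gamma$.
\end{theorem}

This parallels the theorem of \cite{DN} that a proper flat commutative group
scheme over a discrete valuation ring is a finite extension of an abelian
scheme. As there, and in the argument of Raynaud recalled in \cite{Bro}, the
map to or from an abelian scheme is produced by multiplying by a large
integer. Here that step is a form of Drinfeld's rigidity lemma
\cite[\S1.1]{Kat}. The Nygaard filtration requires a further ingredient, which
is a finite type quotient of the ring stack in characteristic $p$
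(\cref{lem:finite-type}). The nonsmooth quasiabelian models studied in
\cite{DN} then appear inside $\cE^\cN$ (\cref{ex:quasiabelian}).

We mention the closest earlier results. Drinfeld \cite{Dri21} and Bhatt--Lurie
\cite{BL2} describe the prismatization of $\Gm$ by means of the Cartier dual
of a one-dimensional formal group. The equivalence between sheaves on
$\rB\mathcal V^\sharp$ and nilpotent Higgs fields is in
\cite[\S2.4]{Bha}. Chen and Zhu \cite{CZ} use Fourier--Mukai duality for
crystalline $D$-modules in characteristic $p$. Arinkin and Mundinger \cite{AM}
develop Cartier duality for flat Mittag-Leffler affine groups, with Fourier
transforms over noetherian bases but without abelian parts. Analytic forms of
Cartier duality are in \cite{RC,Qin}. Our passage from abelian schemes to
their quotients follows the idea of \cite{Pol}: make Mukai's transform
equivariant, and then apply Cartier duality.

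\Cref{sec:background} describes the ring stacks in coordinates, and
\cref{sec:presentation} constructs the presentation. The dual of any stack
with such a presentation is studied in \cref{sec:dual}, and its
Fourier--Mukai transform in \cref{sec:FM}. These results are globalized in
\cref{sec:global}. Applications to perfect crystals and to curves are in
\cref{sec:applications}, and examples are in \cref{sec:examples}.

\section{Prismatic group stacks and duality}\label{sec:background}

\subsection{Conventions}
Test rings are rings in which $p$ is nilpotent, and sheaves are fpqc sheaves.
We identify commutative group stacks with complexes of abelian sheaves in
degrees $[-1,0]$. For a stack $\cX$, the category $\QC(\cX)$ is the limit of
the derived categories of the test rings $R$ with a map $\Spec R\to\cX$.
Pullbacks, pushforwards and tensor products of complexes are derived.

For commuting operators $\theta=(\theta_1,\dots,\theta_g)$ on $N$, we write
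$K^\bullet(\theta;N)$ and $K_\bullet(\theta;N)$ for the Koszul cochain and
chain complexes, and $\theta^m=(\theta_1^m,\dots,\theta_g^m)$.

Let $W$ be the Witt ring scheme. Witt components are written $w_0,w_1,\dots$.
The Frobenius $F:W\to W$ is faithfully flat, with kernel $\Ga^\sharp$. If
$\mathcal V$ is free of rank $g$, then $\cO(\mathcal V^\sharp)$ is a divided
power algebra on variables $x_i$. Its linear dual is the power series ring on
$\theta_i=\partial/\partial x_i$, and
\begin{equation}\label{eq:koszul}
 K^\bullet(\theta^m;\cO(\mathcal V^\sharp))
 \text{ is a resolution of a free module of rank }m^g.
\end{equation}
Hence the Cartier dual of $\mathcal V^\sharp$ is the formal completion of
$\mathcal V^*$ at zero. The case $m=1$ shows that $\rB\mathcal V^\sharp$ has
cohomological dimension $g$.

We use three classical facts about an abelian scheme $B$ over a ring $R$.
First, $\Dual B=B^\vee$ and $B^{\vee\vee}=B$. Second, the Poincar\'e bundle
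gives an equivalence $\QC(B)\simeq\QC(B^\vee)$ \cite{Muk87,Lau}; the identities
of kernels which prove this are stable under base change, so $R$ may be
arbitrary. Third, $B$ lifts along every surjection $R'\to R$ with nilpotent
kernel, by a theorem of Grothendieck \cite[Appendice]{Ill}.

\subsection{Ring stacks}
We recall the definitions of \cite[\S5]{Dri} and \cite[Chapter~5]{Bha}. A
\emph{filtered Cartier--Witt divisor} over $R$ is a map $d:M\to W$ of
$W$-module schemes that fits into a diagram
\[
\begin{array}{ccccccccc}
0&\to&L^\sharp&\to&M&\to&F_*M'&\to&0\\
&&\downarrow&&\downarrow{\scriptstyle d}&&\downarrow\\
0&\to&\Ga^\sharp&\to&W&\xrightarrow{F}&F_*W&\to&0 .
\end{array}
\]
Here $L$ is a line bundle, $M'$ is an invertible $W$-module, and $M'\to W$ is
locally multiplication by a Witt vector whose zeroth component is nilpotent
and whose first component is a unit. The cone $\cR=W/M$ is a ring stack, and
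$\cR(R')=\RG(\Spec R',W/M)$ is a $1$-truncated animated ring.

An $R$-point of $S^\cN$ is such a divisor together with a map
$\Spec\cR(R)\to S$. The fibre of $X^\cN\to S^\cN$ over it is the stack
\[
 X^\cR:\ R'\longmapsto\{\,S\text{-morphisms }\Spec\cR(R')\to X\,\}.
\]
The open substack where $M$ is invertible is $S^\Delta$. The stack $S^\syn$ is
obtained by gluing two disjoint open copies of $S^\Delta$ in $S^\cN$. In
particular $S^\cN\to S^\syn$ is a cover, and $A^\syn$ pulls back to $A^\cN$.

The following coordinates are essentially those of \cite[\S5]{Dri}.

\begin{lemma}\label{lem:chart}
Locally for the fpqc topology there are $t,u\in R$ with $tu$ nilpotent, and
$\eta\in W(R)^\times$, such that
\begin{equation}\label{eq:chart}
 M=\{(a,\lambda)\in F_*W\oplus W: F\lambda=[u^p]a\},\qquad
 d(a,\lambda)=V(\eta a)+[t]\lambda .
\end{equation}
If $M$ is invertible, this holds Zariski locally with $u=1$.
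\end{lemma}

\begin{proof}
Trivialize $L$ and $M'$, and lift the generator of $F_*M'$ to $m\in M(R)$. If
$M$ is invertible, take $m$ to be a generator. Every $W$-linear endomorphism
of $\Ga^\sharp$ is multiplication by a scalar \cite[\S5.2]{Bha}. So the map
$x\mapsto xm$ restricts on $\Ga^\sharp$ to some $[u]$, and $d$ restricts to
some $[t]$. The module $M$ is the pushout of $W$ along $[u]$, and
$xm+y\mapsto(Fx,[u]x+y)$ identifies it with the module in \eqref{eq:chart}.

Write $d(m)=[\xi_0]+V\eta$. Restricting $x\mapsto d(xm)$ to $\Ga^\sharp$ gives
$\xi_0=tu$, and the formula for $d$ follows. The map $M'\to W$ is
multiplication by $F(d(m))$. Modulo $p$, the map $F$ raises components to the
$p$th power. Hence $\xi_0$ is nilpotent and $\eta$ is a unit.
\end{proof}

Fix such coordinates, and let $J$ be the nilpotent ideal $(p,tu)$. The ring
homomorphism $W(R')\to R'/JR'$, $c\mapsto c_0^p$, kills $d(M)$, because
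$(t\lambda_0)^p\equiv t^pu^pa_0\pmod p$. It induces
\[
 \varepsilon:\cR(R')\To R'/JR'.
\]
Call an $R$-algebra $R'$ \emph{good} if $F$ is surjective on $W(R')$. Adjoining
preimages countably many times shows that good rings form a basis for the
topology. Over a good ring, $W$ and $\Ga^\sharp$ have no higher cohomology.
Hence $\cR(R')$ is the cone of $M(R')\to W(R')$, and $\varepsilon$ is
surjective.

\begin{lemma}\label{lem:nil}
There is an integer $k$ such that, for all good $R'$, one has $p^k=0$ in
$\pi_0\cR(R')$, and $c^k=0$ for every $c$ in the kernel of $\varepsilon$ on
$\pi_0\cR(R')$.
\end{lemma}

\begin{proof}
In $\pi_0\cR(R')$ we have $V\eta+[tu]=d(1,[u])=0$. Therefore
$pV(x\eta)=Vx\cdot V\eta$ is a multiple of $[tu]$. Some power of $p$ lies in
$VW(R)$ and $\eta$ is a unit, so $p$ is nilpotent, with an exponent depending
only on $R$. If $\varepsilon(c)=0$, write $c=[c_0]+Vc'$. Then $c_0^p\in JR'$
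and $(Vc')^2=pV(c'^2)$, so both summands are nilpotent of bounded order.
\end{proof}

\begin{lemma}\label{lem:finite-type}
Suppose that $J=0$, and put
\[
 \overline M=\{(w,\ell)\in W\times\Ga: w_0=t\ell,\ \eta_0\ell^p=u^pw_1\}.
\]
\begin{enumerate}
\item The map $(a,\lambda)\mapsto(d(a,\lambda),\lambda_0)$ is an epimorphism
$M\to\overline M$. Its kernel is a copy of $\Ga^\sharp$ on which $c\in W$ acts
through $c_0^p$.
\item The ring stack $\overline\cR=W/\overline M$ is a smooth algebraic stack
of relative dimension $1$ with finite diagonal.
\item If $t=0$, then $\pi_0\cR=\Ga$ via $c\mapsto c_0$, and
$\pi_1\cR=\Ga^\sharp$. If $t$ is a unit, then
$\varepsilon:\overline\cR\to\Ga$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Now $p=tu=0$, and $FV=VF$. For $w=d(a,\lambda)$ we have $w_0=t\lambda_0$ and
$w_1=\eta_0a_0+t^p\lambda_1$. Thus $u^pw_1=\eta_0\lambda_0^p$, and the map in
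(i) lands in $\overline M$.

Let $(w,\ell)\in\overline M$ and write $w=[w_0]+Vw'$. The pairs $(a,\lambda)$
in $F_*W\oplus W$ with $\lambda_0=\ell$ and $V(\eta a)+[t]\lambda=w$ are
exactly
\[
 \lambda=[\ell]+Vz,\qquad a=\eta^{-1}(w'-[t^p]z),\qquad z\in W.
\]
Such a pair belongs to $M$ if and only if
\[
 [\ell^p]+VFz=\eta^{-1}[u^p]w'.
\]
The zeroth components of the two sides agree, so this equation prescribes
$Fz$, and it is locally solvable. For $(w,\ell)=0$ it says that $Fz=0$. Since
$c\,Vz=V(Fc\cdot z)$, this proves (i).

The ideal $V^2W$ lies in $\overline M$. Dividing by it gives
$\overline\cR=[W_2/\overline M_2]$, where
\[
 \overline M_2=\Spec R[w_1,\ell]/(\eta_0\ell^p-u^pw_1).
\]
This group scheme is flat and finitely presented of relative dimension $1$,
and it is finite over $W_2$. This proves (ii).

If $t=0$, then $d$ has image $VW$ and kernel $\{(0,\lambda):F\lambda=0\}$. If
$t$ is a unit, then $u=0$, and $\overline M$ maps isomorphically onto
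$\{w:w_0^p=0\}$. This proves (iii).
\end{proof}

\section{Abelian presentations}\label{sec:presentation}

\begin{definition}\label{def:PD}
A \emph{PD-abelian stack} of dimension $g$ over a test ring $R$ is a quotient
$\cG=[B/\Gamma]$. Here $B$ is an abelian scheme of relative dimension $g$, and
$\Gamma$ is a flat affine commutative group scheme acting through a
homomorphism $\Gamma\to B$. We require that there be a nilpotent ideal
$J\subset R$ and an element $t\in R$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Over $R/J$ there is an exact sequence
$0\to\mathcal V^\sharp\to\Gamma\to\overline\Gamma\to0$, with $\mathcal V$ free
of rank $g$ and $\overline\Gamma$ finite locally free, and the map
$\mathcal V^\sharp\to B$ is zero.
\item Over each of $R/(J,t)$ and $(R/J)[1/t]$, the stack $\cG$ is an extension
of an abelian scheme of relative dimension $g$ by $\rB\mathcal V'^\sharp$, for
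a vector bundle $\mathcal V'$ of rank $g$.
\end{enumerate}
\end{definition}

These conditions are stable under base change.

\begin{theorem}\label{thm:structure}
Consider an $R$-point of $S^\cN$ whose divisor has the form \eqref{eq:chart}.
Suppose that the map $\Spec R/J\to S$ given by $\varepsilon$ lands in an
affine open on which $\Lie A$ is free. Then $\cG=A^\cR$ is PD-abelian.
\end{theorem}

\begin{proof}
By \cref{lem:nil} we may replace $S$ by this affine open. Let $A_1$ be the
pullback of $A$ to $R/J$, and choose an abelian scheme $B$ over $R$ that lifts
$A_1$. Since $A$ is smooth, for every $1$-truncated animated ring $C$ over $S$
we have
\begin{equation}\label{eq:homotopy}
 \pi_0A(C)=A(\pi_0C),\qquad \pi_1A(C)=\Lie A\otimes\pi_1C .
\end{equation}

\smallskip\noindent\emph{Step 1: a homomorphism $q:B\to\cG$.}
Let $Q$ be the sheaf $R'\mapsto A_1(R'/JR')$. The map $\varepsilon$ gives a
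homomorphism $\cG\to Q$. It is an epimorphism, by smoothness and
\cref{lem:nil}. Let $\cK$ be its fibre.

By \eqref{eq:homotopy}, $H^{-1}(\cK)$ is killed by $p^k$. Over a good ring, a
section of $H^0(\cK)$ is a point of $A(\pi_0\cR(R'))$ that is trivial modulo
$\Ker\varepsilon$. Locally its $g$ coordinates generate an ideal $\mathfrak b$
with $\mathfrak b^{gk}=0$. The group of points that are trivial modulo
$\mathfrak b$ is filtered by the modules
$\Lie A\otimes\mathfrak b^i/\mathfrak b^{i+1}$, so it is killed by $p^{gk^2}$.

Thus some power $p^r$ kills both cohomology sheaves of $\cK$. The endomorphism
$p^r$ of $\cK$ then factors through $H^{-1}(\cK)[1]$, so $p^{2r}$ is zero on
$\cK$ in the derived category. Put $n=2r$. The boundary map $Q\to\cK[1]$ is
killed by $p^n$, and so $p^n:Q\to Q$ lifts to a map $Q\to\cG$. Composing with
the reduction $B\to Q$ gives $q$.

\smallskip\noindent\emph{Step 2: local structure.}
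Cover $A$ by affine opens $X$ that admit \'etale maps to $\mathbf A^g_S$, and
let $X_1\subset A_1$ be their pullbacks. By \cref{lem:nil}, $X^\cR$ is the
preimage of $X_1$ in $\cG$, so these open substacks cover $\cG$.

We claim that $X^\cR\to\cR^g$ is affine and \'etale. Over a point of
$\cR^g(R')$ with $R'$ good, $X$ defines an \'etale $\cR(R')$-algebra. The
categories of \'etale algebras over $\cR(R')$, over $R'/JR'$, and over $R'$ are
equivalent, compatibly with maps of good rings. The corresponding \'etale
$R'$-algebra therefore represents the fibre, which proves the claim.

As $\cR^g=[W^g/M^g]$ and $M$ is affine, $X^\cR$ has affine diagonal. The open
subscheme $q^{-1}(X^\cR)$ of $B$ reduces to $[p^n]^{-1}(X_1)$, so it is affine.
Hence $q$ is an affine morphism.

\smallskip\noindent\emph{Step 3: the case $J=0$.}
Here $B=A_1$. Put $\cA=A^{\overline\cR}$ and $\mathcal V=\Lie A_1$. By
\eqref{eq:homotopy} and \cref{lem:finite-type}(i), there is an exact sequence
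\[
 0\To\rB\mathcal V^\sharp\To\cG\To\cA\To0 .
\]
Condition (b) now follows from \cref{lem:finite-type}(iii).

The argument of Step~2 shows that $X^{\overline\cR}$ is affine and \'etale over
$\overline\cR{}^g$. So $\cA$ is a smooth algebraic stack of relative dimension
$g$, and each $X^{\overline\cR}$ has finite diagonal. Let $\bar q:B\to\cA$ be
the composite map. Its composition with $\cA\to A_1$ is the finite morphism
$[p^n]$, and therefore $\bar q$ is finite. It is flat, by miracle flatness on
the fibres and the fibrewise criterion. It is surjective, because
$\cA\to A_1$ is bijective on isomorphism classes of geometric points.

Thus $\overline\Gamma=\Ker\bar q$ is finite locally free. It follows that $q$
is an epimorphism, and that its kernel is an extension of $\overline\Gamma$ by
$\mathcal V^\sharp$. This kernel maps to $B$ through $\overline\Gamma$. We have
proved (a), and also that $q$ is faithfully flat.

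\smallskip\noindent\emph{Step 4: the general case.}
Put $Y=X^\cR\times_{\cR^g}W^g$ and $Y'=B\times_\cG Y$. The scheme $Y$ is affine
and \'etale over $W^g$. The scheme $Y'$ is an $M^g$-torsor over an affine open
of $B$. Both are therefore affine and flat over $R$. By Step~3, $Y'\to Y$ is
faithfully flat modulo $J$. The local criterion for the nilpotent ideal $J$
shows that it is faithfully flat. Hence $q$ is affine and faithfully flat. Its
kernel $\Gamma$ is flat and affine, and $\cG=[B/\Gamma]$. Conditions (a) and
(b) hold by Step~3 applied to $R/J$.
\end{proof}

\section{The dual of a PD-abelian stack}\label{sec:dual}

In this section and the next, $\cG=[B/\Gamma]$ is a PD-abelian stack of
dimension $g$ over $R$, and $\cE=\Dual\cG$.

\begin{lemma}\label{lem:cd}
The functor $\RG(\cG,-)$ has finite cohomological dimension. It commutes with
all colimits and with arbitrary base change.
\end{lemma}

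\begin{proof}
The cover $B\to\cG$ is affine and faithfully flat, so the cohomology of
quasi-coherent sheaves commutes with filtered colimits. We show that
$H^i(\cG,N)=0$ for every such sheaf $N$ and all $i>2g+1$.

Filtering by powers of $J$, we may assume that $J=0$. If $t$ kills $N$ or acts
invertibly on it, then (b) and the Leray spectral sequence give vanishing for
$i>2g$. The same bound follows when $N$ is $t$-power torsion. In general, apply
these cases to $N[1/t]$ and to the kernel and cokernel of $N\to N[1/t]$.

Since $\QC(\cG)$ is left complete, the bound implies that $\RG$ commutes with
all direct sums, and hence with colimits. This gives the projection formula
for complexes of $R$-modules. Base change follows because $\cG$ is flat over
$R$.
\end{proof}

\subsection{Representability}
The Poincar\'e bundle $\cL$ on $B\times B^\vee$ defines a commutative extension
of $B$ by $\Gm$ over $B^\vee$. Pulling it back to $\Gamma$ gives an extension
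\[
 1\To\Gm\To\wG\To\Gamma\To1
\]
of group schemes over $B^\vee$. The group $\wG$ acts on $\cL$, and $\Gm$ acts
with weight one.

A homomorphism $\cG\to\rB\Gm$ is a homomorphism $B\to\rB\Gm$ together with a
trivialization over $\Gamma$. Thus
\begin{equation}\label{eq:points}
 \cE(R')=\{(b,\chi): b\in B^\vee(R'),\ \chi:\wG_b\to\Gm
 \text{ a character of weight one}\}.
\end{equation}
For $x=(b,\chi)$, the line bundle $\cP_x$ on $\cG_{R'}$ is the descent of
$\cL_b\otimes\chi^{-1}$.

Let $U\subset B^\vee$ be an affine open, with preimage $\cE_U\subset\cE$. Let
$H$ be the $\cO(U)$-module of functions of weight one on $\wG_U$. It is a flat
cocommutative coalgebra. Its dual $\Lambda=\Hom_{\cO(U)}(H,\cO(U))$ is a
commutative algebra, which acts on $H$ and on every representation of weight
one.

\begin{proposition}\label{prop:formal}
The module $H$ is projective. There are $\theta_1,\dots,\theta_g\in\Lambda$
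with the following properties, all stable under base change.
\begin{enumerate}
\item $K^\bullet(\theta^m;H)$ is a resolution of a finite projective direct
summand $H_m$ of $H$, and $H=\bigcup_mH_m$.
\item $K_\bullet(\theta^m;\Lambda)$ is a resolution of
$\Lambda_m=\Lambda/(\theta^m)=H_m^*$, and $\Lambda=\varprojlim\Lambda_m$.
\item $\Spec\Lambda_1\to U$ is finite, surjective and syntomic. In particular,
$H_1$ is an invertible $\Lambda_1$-module.
\item $\cE_U=\Spf\Lambda=\varinjlim\Spec\Lambda_m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that $J=0$. By (a), $\wG$ is pulled back from an extension of
$\overline\Gamma$, so it contains $\mathcal V^\sharp$. Let
$\theta_i\in\Lambda$ be the images of the distributions
$\partial/\partial x_i$. They act on $H$ linearly over
$\cO(\overline\Gamma_U)$. After a faithfully flat base change on
$\overline\Gamma_U$, the module $H$ becomes $\cO(\mathcal V^\sharp)$ tensored
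with an invertible module. By \eqref{eq:koszul} and descent, (i) holds, and
each $H_{m+1}/H_m$ is finite projective. So $H$ is projective.

In general $H$ is flat, and it is projective modulo the nilpotent ideal $J$.
It is therefore projective, and the $\theta_i$ lift to $\Lambda$. The lifts act
locally nilpotently on $H$. The complex $K^\bullet(\theta^m;H)$ is a bounded
complex of projectives. Modulo $J$ it is equivalent to a finite projective
module in degree zero, so by Nakayama's lemma the same is true over $\cO(U)$.
This proves (i), and (ii) follows by dualizing.

By \eqref{eq:points}, a point of $\cE_U$ is a grouplike element of
$H\otimes R'$. It lies in some $H_m\otimes R'$, and so it is the same as an
algebra homomorphism $\Lambda_m\to R'$. This proves (iv).

Modulo $J$, the scheme $\Spec\Lambda_1$ parametrizes the characters of weight
one that are trivial on $\mathcal V^\sharp$. It is finite locally free of
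positive rank over $U$, so it is a torsor under $\overline\Gamma{}^{\mathrm D}$.
Finite group schemes over a field are complete intersections, which gives the
first part of (iii). The module $H_1$ is the relative dualizing module of
$\Lambda_1$, so it is invertible.
\end{proof}

In particular $\cE$ is a formal group scheme, and there is an exact sequence
\begin{equation}\label{eq:extension}
 0\To\Gamma^{\mathrm D}\To\cE\To B^\vee\To0 .
\end{equation}

\begin{proposition}\label{prop:smooth}
The formal scheme $\cE$ is formally smooth over $R$, of relative dimension
$2g$. For every $R$-module $N$,
\[
 \Lie\cE\otimes N\simeq H^1(\cG,\cO\otimes N).
\]
\end{proposition}

\begin{proof}
Suppose first that $R$ is an algebraically closed field. Then $\Lambda$ is
noetherian. By \cref{prop:formal}(ii) and (iii), its localizations at maximal
ideals have dimension $2g$. Condition (b) gives a left exact sequence
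\[
 0\To A'^\vee\To\cE\To(\mathcal V'^\sharp)^{\mathrm D},
\]
where $A'$ is an abelian variety of dimension $g$. So the tangent space at the
origin has dimension at most $2g$. Hence $\cE$ is regular at the origin, and
everywhere by translation.

For general $R$, put $\mathbb L=L_{\Lambda/R}\otimes_\Lambda\Lambda_1$. Since
$\theta$ is Koszul-regular, there is an exact triangle
\[
 \mathbb L\To L_{\Lambda_1/R}\To\Lambda_1^{\oplus g}[1].
\]
The algebra $\Lambda_1$ is syntomic over $R$ of relative dimension $g$. The
triangle therefore shows that $\mathbb L$ is perfect of rank $2g$, and that it
commutes with base change. On geometric fibres it is a flat module in degree
zero, by the regularity just proved. So $\mathbb L$ is locally free of rank
$2g$. It follows that $L_{\Lambda/R}\otimes_\Lambda R'$ is locally free for
every map $\Lambda\to R'$ under which the $\theta_i$ become nilpotent. Such a
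map lifts along square-zero extensions of $R'$, and the $\theta_i$ remain
nilpotent under the lift. This proves formal smoothness.

The module $\Lie\cE\otimes N$ classifies multiplicative torsors under
$\cO\otimes N$ on $\cG$. We have $H^0(\cG^i,\cO\otimes N)=N$ for all $i$,
because $B^i$ covers $\cG^i$. Write $\RG(\cG,\cO)=R\oplus\tau$, using the unit
section. Then $\tau$ has Tor-amplitude in degrees $\geq1$, and the K\"unneth
formula gives
\[
 H^1(\cG\times\cG,\cO\otimes N)=H^1(\cG,\cO\otimes N)^{\oplus2}.
\]
So every class in $H^1(\cG,\cO\otimes N)$ is primitive. A torsor trivialized at
the origin therefore has a unique multiplicative structure compatible with
that trivialization. The associativity and symmetry conditions are equalities
of functions on $\cG^3$ and $\cG^2$. They hold because they hold at the
origin.
\end{proof}

\subsection{Biduality}

\begin{proposition}\label{prop:bidual}
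The evaluation map $\cG\to\Dual\cE$ is an isomorphism.
\end{proposition}

\begin{proof}
Restricting \cref{prop:formal} to the origin of $B^\vee$ gives
$\Gamma^{\mathrm D}=\varinjlim\Spec\Lambda_m$ and
$\cO(\Gamma)=\varinjlim\Lambda_m^*$. Hence the Cartier dual of
$\Gamma^{\mathrm D}$ is $\Gamma$.

We claim that every commutative extension of $\Gamma^{\mathrm D}$ by $\Gm$,
over any $R$-algebra $R'$, splits locally. Such an extension is a compatible
system of invertible $\Lambda_m\otimes R'$-modules $N_m$ with a multiplicative
structure. That structure makes $C=\varinjlim\Hom_{R'}(N_m,R')$ a commutative
algebra, and $\Spec C$ represents the splittings. The module $C$ is flat. Its
unit $R'\to C$ is universally injective, being dual to the surjections
$N_m\to R'$ given by restriction to the origin. So $C$ is faithfully flat,
which proves the claim.

Thus $\Dual{\Gamma^{\mathrm D}}=\rB\Gamma$. Dualizing \eqref{eq:extension}
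gives a fibre sequence $B\to\Dual\cE\to\rB\Gamma$. Evaluation maps the fibre
sequence $B\to\cG\to\rB\Gamma$ to this one, and it is an isomorphism on the
outer terms. In both sequences the map to $\rB\Gamma$ is an epimorphism, so
evaluation is an isomorphism in the middle too.
\end{proof}

\section{Fourier--Mukai duality}\label{sec:FM}

For $N\in\QC(\cG)$ and $x\in\cE(R')$, put
\[
 \Phi(N)_x=\RG(\cG_{R'},N\otimes\cP_x).
\]
By \cref{lem:cd}, these complexes define an object $\Phi(N)$ of $\QC(\cE)$, and
$\Phi$ commutes with colimits and with base change. Let $\mu$ be the group law
of $\cG$. The isomorphism $\mu^*\cP_x\simeq\cP_x\boxtimes\cP_x$ and the
K\"unneth formula give
\begin{equation}\label{eq:convolution}
 \Phi\bigl(\mu_*(N\boxtimes N')\bigr)\simeq\Phi(N)\otimes\Phi(N').
\end{equation}

\begin{theorem}\label{thm:FM}
The functor $\Phi:\QC(\cG)\to\QC(\cE)$ is an equivalence.
\end{theorem}

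\begin{proof}
Let $\cB\to B^\vee$ be the classifying stack of $\wG$. Write
$\QC(\cB)_1$ for the category of complexes of weight one.

\smallskip\noindent\emph{Step 1: the equivariant Mukai transform.}
The bundle $\cL$ descends to
\[
 [(B\times B^\vee)/\wG]=\cG\times_{\rB\Gamma}\cB .
\]
Pulling back, tensoring with $\cL$, and pushing forward to $\cB$ defines
\[
 T:\QC(\cG)\To\QC(\cB)_1 .
\]
This construction is relative to $\rB\Gamma$. Over a point
$\Spec R'\to\rB\Gamma$ given by the trivial torsor, it is Mukai's equivalence
\[
 \QC(B_{R'})\To\QC(B^\vee_{R'}\times\rB\Gm)_1=\QC(B^\vee_{R'}),
\]
which commutes with base change. Every term of the \v Cech nerve of
$\Spec R\to\rB\Gamma$ is such a point. By fpqc descent, $T$ is a limit of
equivalences, and so it is an equivalence.

For $x=(b,\chi)$, base change and the description of $\cP_x$ show that
$\Phi=\Psi\circ T$, where
\begin{equation}\label{eq:Psi}
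 \Psi(N)_x=\RHom_{\rB\wG_b}(\chi,b^*N).
\end{equation}
This formula is local on $B^\vee$. By Zariski descent, it remains to prove
that
\[
 \Psi:\QC(\cB_U)_1\To\QC(\cE_U)
\]
is an equivalence for each affine open $U$. This functor commutes with
colimits: push forward along the affine immersion $U\to B^\vee$, and use the
corresponding property of $\Phi$. We keep the notation of
\cref{prop:formal}.

\smallskip\noindent\emph{Step 2: the regular representation.}
Let $e:U\to\cB_U$ be the tautological section. The representation $H$ is the
part of weight one in $e_*\cO$. Hence
\[
 \RHom(N,H)=\RHom_{\cO(U)}(e^*N,\cO(U)),
\]
and likewise after any base change. It follows that $\Psi(H)=\cO$. Since $H$ is
projective, it also follows that $\RHom(H,H)=\Lambda$.

An element $\lambda\in\Lambda$ acts on the line
$\Hom(\chi,H\otimes R')=R'\chi$ by the scalar $\lambda(\chi)$, which is its
value at $x$. So $\Psi$ induces the identity map
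\[
 \RHom(H,H)=\Lambda\To\RHom(\cO,\cO)=\mathbf R\varprojlim\Lambda_m=\Lambda .
\]
Thus $\Psi$ is fully faithful on the thick subcategory generated by $H$. This
subcategory contains $H_1\simeq K^\bullet(\theta;H)$, and
$\Psi(H_1)=K^\bullet(\theta;\cO)$.

\smallskip\noindent\emph{Step 3: $H_1$ is a compact generator.}
Let $x_1:\Spec\Lambda_1\to\cE_U$ be the inclusion, with character $\chi_1$. The
pushforward of $\chi_1^{-1}$ to $\cB_U$ is the representation dual to $H_1$.
By \eqref{eq:Psi} we get $\RHom(H_1,N)=\Psi(N)_{x_1}$, which commutes with
colimits. So $H_1$ is compact.

Suppose that $\RHom(H_1,N)=0$. Regard $\Lambda_1$ as a representation of weight
one. By \cref{prop:formal}(iii), it is a direct summand of a finite sum of
copies of $H_1$. Hence $\RHom(\Lambda_1,N)=0$. The dual of $\Lambda_1$ is
$\iota^*H_1$, where $\iota$ is inversion on $\wG$, and $\iota^*H_1$ is resolved
by $K^\bullet(\theta;\iota^*H)$. Moreover $\iota^*H$ is the part of weight $-1$
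in $e_*\cO$. The projection formula for the affine morphism $e$ gives
$\RG(\cB_U,\iota^*H\otimes N)=e^*N$. Therefore
\[
 0=\RHom(\Lambda_1,N)=K^\bullet(\theta;e^*N).
\]

The $\theta_i$ act locally nilpotently on the cohomology of $e^*N$. Indeed,
$e^*$ is $t$-exact, and for $N$ in the heart $e^*N$ is a submodule of
$\iota^*H\otimes N$. Now $K^\bullet(\theta;e^*N)$ is obtained by taking the
fibres of $\theta_1,\dots,\theta_g$ in turn, and local nilpotence persists at
each stage. A locally nilpotent endomorphism of a nonzero module is not
injective. So $e^*N=0$, and hence $N=0$.

\smallskip\noindent\emph{Step 4: conclusion.}
An object of $\QC(\cE_U)$ is a compatible system $(G_m)$ of complexes over the
rings $\Lambda_m$. Since $\Lambda_m\simeq K_\bullet(\theta^m;\Lambda)$, the
pro-system $\Lambda_1\otimes_\Lambda\Lambda_m$ is isomorphic to $\Lambda_1$.
Hence
\[
 \RHom\bigl(K^\bullet(\theta;\cO),(G_m)\bigr)
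 =\mathbf R\varprojlim(\Lambda_1\otimes_\Lambda G_m)=G_1 .
\]
This functor commutes with colimits. It is conservative, because
$\Lambda_m\to\Lambda_1$ has nilpotent kernel. So $\Psi(H_1)$ is a compact
generator of $\QC(\cE_U)$.

We have shown that $\Psi$ commutes with colimits, takes a compact generator to
a compact generator, and induces an isomorphism on their derived
endomorphisms. It is therefore an equivalence.
\end{proof}

\section{The global duality theorem}\label{sec:global}

\begin{proof}[Proof of \cref{thm:intro-structure}]
Combine \cref{lem:chart}, \cref{thm:structure} and \eqref{eq:extension}.
\end{proof}

\begin{proof}[Proof of \cref{thm:main}]
Consider the maps $\Spec R\to S^\star$ over which $A^\star$ is PD-abelian. They
are stable under base change. By \cref{lem:chart} and \cref{thm:structure} they
cover $S^\cN$, and hence also $S^\syn$. For $\star=\Delta$ they cover every
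test scheme in the Zariski topology.

Formation of the dual commutes with base change. Assertion (i) therefore
follows from \cref{prop:formal,prop:smooth}, and (ii) from
\cref{prop:bidual}. By fpqc descent, $\QC(A^\star)$ and $\QC(\cE^\star)$ are
the limits of the corresponding categories over these test rings. The
equivalences of \cref{thm:FM} commute with base change, so their limit is an
equivalence. Together with \eqref{eq:convolution}, this proves (iii).
\end{proof}

\begin{proof}[Proof of \cref{cor:prism}]
Put $S=\Spf(P/I)$. The prism defines a map $\Spf P\to S^\Delta$, and the
pullback of $A^\Delta$ is the relative prismatization $(A/P)^\Delta$. By
\cite[\S\S5--6]{BL2}, since $A$ is smooth, $\QC((A/P)^\Delta)$ is the derived
category of prismatic crystals, and the cohomology of the structure sheaf is
prismatic cohomology. Apply \cref{thm:main} over each $P/(p,I)^n$ and pass to
the limit.
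\end{proof}

\section{Further applications of the structure theorem}\label{sec:applications}

\subsection{Perfect crystals}

\begin{corollary}\label{cor:perfect}
Let $\cG$ be a PD-abelian stack, for example a prismatization as in
\cref{thm:structure}. The transform $\Phi$ identifies perfect complexes on
$\cG$ with the objects of $\QC(\cE)$ which, on each chart $\Spf\Lambda$, come
from perfect complexes of $\Lambda$-modules that are acyclic away from
$\Spec\Lambda_1$.
\end{corollary}

\begin{proof}
Perfect complexes on $\cG$ are compact, by \cref{lem:cd}. Conversely, pullback
along the affine cover $B\to\cG$ preserves compact objects, so compact objects
are perfect. Compactness in $\QC(\cE)$ can be tested on a finite affine cover
of $B^\vee$. On $\Spf\Lambda$, the compact objects form the thick subcategory
generated by $K^\bullet(\theta;\cO)$. This consists of the complexes in the
statement.
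\end{proof}

\subsection{Geometric class field theory}
Let $C\to S$ be a smooth proper curve of genus $g$ with geometrically connected
fibres and a section. Let $\Jac$ be its Jacobian.

Choose coordinates on $S^\Delta$ with $u=1$, so that $J=(p,t)$. By
\cref{lem:finite-type}(iii), modulo $J$ the stack $X^\Delta$ of a smooth
$S$-scheme $X$ is a gerbe over a base change $X_0$ of $X$. This is the
Hodge--Tate gerbe of \cite[\S5]{BL2}. It is banded by $T_{X_0}^\sharp$, and the
$i$th direct image of its structure sheaf is $\Omega^i_{X_0}$.

A line bundle on $C^\Delta$ defines, modulo $J$, a character of the band. This
is a nilpotent section of $\Omega^1_{C_0}$. So, modulo a nilpotent ideal of the
base, the line bundle descends to $C_0$ and has a degree. Let
$\Loc^0\to S^\Delta$ be the functor of line bundles of degree zero on
$C^\Delta$, trivialized along the section. These are the rigidified prismatic
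local systems of rank one and degree zero.

\begin{theorem}\label{thm:langlands}
Pullback along the Abel--Jacobi map is an isomorphism
$\Dual{\Jac^\Delta}\simeq\Loc^0$. Consequently $\Loc^0$ is a formally smooth
formal group scheme over every test ring, and
\[
 \QC(\Jac^\Delta)\simeq\QC(\Loc^0).
\]
\end{theorem}

\begin{proof}
Modulo a nilpotent ideal, each point of $\cE=\Dual{\Jac^\Delta}$ comes from
$\Jac_0^\vee$, and each point of $\Loc^0$ comes from $\mathrm{Pic}^0(C_0)$.
These two abelian schemes are isomorphic. Pullback of rigidified line bundles
to a gerbe is injective. It therefore suffices to show that $\cE\to\Loc^0$
induces a bijection on lifts along a square-zero extension. Refining a given
nilpotent extension, we may assume that the kernel $N$ is killed by $J$.

By \cref{prop:smooth}, the lifts of a point of $\cE$ form a nonempty torsor
under $H^1(\Jac^\Delta,\cO\otimes N)=\Lie\cE\otimes N$. The lifts of its image
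form a torsor under $H^1(C^\Delta,\cO\otimes N)$. For $X=C$ and $X=\Jac$, the
Leray spectral sequence gives
\[
 0\To H^1(X_0,\cO)\otimes N\To H^1(X^\Delta,\cO\otimes N)
 \To H^0(X_0,\Omega^1)\otimes N .
\]
The Abel--Jacobi map is an isomorphism on the outer terms, so it is injective
on the middle term. For $X=C$ the last arrow is surjective. Hence the middle
term for $C$ is $E\otimes N$, with $E$ locally free of rank $2g$ modulo $J$. A
universally injective map between locally free modules of rank $2g$ is an
isomorphism. This proves the first assertion, and \cref{thm:main} gives the
rest.
\end{proof}

\section{Examples and final remarks}\label{sec:examples}

\begin{example}
The pullback of $A^\Delta$ along the de Rham point $S\to S^\Delta$ is the
relative de Rham stack. Its vector bundles are the integrable connections whose
$p$-curvature is nilpotent modulo $p$ \cite[\S2.5]{Bha}. The universal vector
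extension of $A^\vee$ classifies multiplicative line bundles with connection on
$A$ \cite{MM}. Hence $\cE$ is its completion along the locus in characteristic
$p$ where the $p$-curvature vanishes.

For the $q$-de Rham prism $(\mathbf Z_p[[q-1]],([p]_q))$, \cref{cor:prism} gives
a formal group scheme whose Lie algebra is the first $q$-de Rham cohomology.
For a Breuil--Kisin prism, it gives a formal group scheme over $W(k)[[z]]$
whose Lie algebra is the Breuil--Kisin module $H^1_\Delta$ of $A$. The
ramification may be arbitrary.
\end{example}

\begin{example}\label{ex:quasiabelian}
Let $A$ be a nonzero abelian variety over $\mathbf F_p$. Take
$R=\mathbf F_p[[t]]$, $u=0$ and $\eta=1$ in \eqref{eq:chart}, and let $\cA$ be
the stack in Step~3 of \cref{thm:structure}. The group $\Dual\cA\subset\cE$ is
locally $\Spec\Lambda_1$. It is finite flat over $B^\vee$, so it is a proper
flat group scheme over $R$. Its generic fibre is the abelian variety
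$A_1^\vee$, by \cref{lem:finite-type}(iii).

At $t=0$, the inclusion $\mathcal V^\sharp\subset\mathcal V'^\sharp$ is given by
Verschiebung. The dual map of formal vector groups is Frobenius, which has zero
differential. So the special fibre of $\Dual\cA$ has dimension $g$ and a
tangent space of dimension $2g$. Thus the Hodge degeneration of any abelian
variety over $\mathbf F_p$ produces a nonsmooth quasiabelian model in the sense
of \cite{DN}.
\end{example}

\begin{remark}
The hypothesis on $2$ in Brochard's conjecture comes from second Ext sheaves of
finite flat group schemes \cite{DN}. They play no role here. The presentation
$[B/\Gamma]$ computes the dual from $B^\vee$ and from Cartier duality for
$\Gamma$, so $p=2$ is allowed throughout.
\end{remark}

\begin{remark}
Smoothness of $A$ is used in \eqref{eq:homotopy} and throughout
\cref{thm:structure}. We make no assertion about the prismatization of a
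nonsmooth proper flat group scheme. Over $S^\cN$ and $S^\syn$, we prove
representability of the dual only locally for the fpqc topology; biduality and
the Fourier--Mukai equivalence are global.
\end{remark}

\end{document}
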